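\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\sQ}{{}^{*}\mathbb{Q}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}

\title[Distinct volumes of lattice simplices]{Distinct volumes of lattice simplices in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we show that for every $d$ and all sufficiently large $n$, any $n$ points of $\Q^d$ that do not lie in a hyperplane determine at least $\lfloor (n-1)/d\rfloor$ distinct non-zero volumes of $d$-simplices. This bound is best possible. It proves a 1982 conjecture of Erd\H{o}s, Purdy and Straus, in every dimension, for point sets with rational coordinates. For $d\geq 3$, we also show that any such set with at most $(1/d+\varepsilon)n$ volumes lies on $d$ parallel lines, where $\varepsilon>0$ depends only on $d$. The conjecture for arbitrary real coordinates is not settled here.
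\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite subset of $\R^d$. We call $A$ \emph{$d$-dimensional} if no hyperplane contains it, and we write $V(A)$ for the number of distinct non-zero volumes of $d$-simplices with vertices in $A$. Our first result determines the least value of $V(A)$ for large sets of lattice points or, equivalently, of rational points.

\begin{theorem}\label{main}
Let $d$ be a natural number and let $n$ be sufficiently large in terms of $d$. Then every $d$-dimensional set $A\subseteq\Q^d$ with $|A|=n$ satisfies
\[ V(A)\geq \Big\lfloor \frac{n-1}{d}\Big\rfloor . \]
\end{theorem}

To see that this is sharp, take $d$ parallel lines that span $\R^d$ and divide $n$ points among them as evenly as possible, in arithmetic progressions with a common difference. A non-degenerate simplex has two vertices on one line and one on each of the others, and its volume is proportional to the distance between the first two. Hence $V(A)=\lceil n/d\rceil-1=\lfloor (n-1)/d\rfloor$. This example is due to Erd\H{o}s, Purdy and Straus \cite{EPS}, who expected it to be optimal among all real point sets.

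\begin{Conjecture}\label{conj}
If $n$ is sufficiently large in terms of $d$, then $V(A)\geq\lfloor (n-1)/d\rfloor$ for every $d$-dimensional set $A\subseteq\R^d$ of size $n$.
\end{Conjecture}

In the plane, Burton and Purdy \cite{BP} obtained a linear lower bound and Pinchasi \cite{Pi} proved the conjecture. For $d\geq3$, Dumitrescu and T\'oth \cite{DT} showed that every $d$-dimensional set satisfies
\begin{equation}\label{dt}
V(A)\geq c_d|A|
\end{equation}
for some $c_d>0$. See \cite{Fu} for a recent account. We know of no published proof of the conjectured constant in any dimension $d\geq 3$, even for lattice points. For such points the largest volume, in place of the number of volumes, has been studied in connection with $\Delta$-modular matrices (see \cite{AS}).

Our second result says that every set which comes close to the bound resembles the example above.

\begin{theorem}\label{stab}
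For every $d\geq3$ there exists $\varepsilon>0$ such that every sufficiently large $d$-dimensional set $A\subseteq\Q^d$ with $V(A)\leq(1/d+\varepsilon)|A|$ lies on $d$ parallel lines.
\end{theorem}

If $A$ lies on $d$ lines, then one of them has at least $\lceil n/d\rceil$ points, and these give at least $\lceil n/d\rceil-1$ volumes. Thus Theorem \ref{main} follows from Theorem \ref{stab}, Pinchasi's theorem and the trivial case $d=1$.

We obtain Theorem \ref{stab} with the help of a structure theorem, which replaces a set with few volumes by a dense subset of a box. In its statement $A$ runs through a sequence of sets, and the asymptotic notation refers to this sequence.

\begin{theorem}\label{str}
Let $d\geq3$ and $A\subseteq\Q^d$, where $n=|A|\to\infty$. Suppose that $V(A)\leq(1/3+o(1))n$ and that every hyperplane misses $\gg n$ points of $A$. After passing to a subsequence, there are an integer $1\leq k\leq d$, a fixed finite $(d-k)$-dimensional set $X\subseteq\Z^{d-k}$, integers $N_1,\dots,N_k\to\infty$ with $N_1\cdots N_k\asymp n$, and a set of lattice points
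\[ A'\subseteq X\times[-N_1,N_1]\times\dots\times[-N_k,N_k] \]
with $\gg n$ points above each element of $X$, such that
\[ |A'|=n-o(n)\quad\text{and}\quad V(A')\leq V(A)+o(n). \]
Moreover, all but $o(n)$ points of $A$ lie on $|X|$ parallel $k$-flats.
\end{theorem}

From $A'$ we pass to a limiting problem about sums of dilates in $\R\times\Zh$, where $\Zh=\prod_p\Z_p$. Krachun and Petrov \cite{KP} and Conlon and Lim \cite{CL} treated sums of algebraic dilates by a similar passage to dense sets and then to a continuous model, followed by Steiner symmetrisation. Here we must bound a union of many sumsets. We use a random symmetrisation at each prime to reduce this to a question about periodic hyperplane arrangements, and the constant $1/d$ then comes from the formula for the volume of a cone.

Our argument does not prove Conjecture \ref{conj} in full. For real point sets, the number $\theta$ in Lemma \ref{span}(iii) may be an algebraic irrational, and the arrangements in \S4 then cease to be periodic. The proof also gives no explicit threshold for $n$.

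The paper is organised as follows. In \S2 we fix notation and collect the tools that we need. We prove Theorem \ref{str} in \S3 and the continuous inequality in \S4, and we combine the two in \S5 to prove Theorem \ref{stab}.

\section{Preliminaries}

We identify a point $x\in\R^d$ with the vector $(1,x)\in\R^{d+1}$ and put
\[ D(A)=\{\det(x_0,\dots,x_d) \mid x_0,\dots,x_d\in A\}, \]
so that $|D(A)|=2V(A)+1$.

Except in \S4, we work in an ultrapower along a non-principal ultrafilter on $\mathbb N$. A sequence of finite sets then becomes one internal set, and $n$ is an infinite integer. Sets whose size we take are always internal. The constants implied by $O$, $\ll$ and $\asymp$ are standard, and $o(1)$ means infinitesimal. We often use \emph{saturation}: an internal set covered by countably many internal sets is covered by finitely many of them. A subset of $Y$ is \emph{dense} if it has size $\gg|Y|$. A property holds for \emph{almost all} elements of $Y$ if, for each standard $\varepsilon>0$, it holds outside an internal set of size at most $\varepsilon|Y|$.

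We call $Y$ \emph{large} if $|Y|\asymp n$. For large sets of vectors, we write $Y\approx Y'$ if $|Y+Y'|=O(n)$, and we call $Y$ \emph{structured} if $Y\approx Y$. The Pl\"unnecke--Ruzsa inequalities \cite[Chapters 2 and 6]{TV} give the following facts. The relation $\approx$ is transitive and is equivalent to $|Y-Y'|=O(n)$. It implies that every bounded signed sum of copies of $Y$ and $Y'$ has size $O(n)$. It holds for any two structured sets with a large intersection. By the Balog--Szemer\'edi--Gowers theorem \cite[\S2.5]{TV}, a large set with $\gg n^3$ solutions of $y_1+y_2=y_3+y_4$ has a structured subset.

A \emph{progression} is a set
\[ P=\{m_1x_1+\dots+m_\rho x_\rho \mid m_i\in{}^{*}\Z,\ |m_i|\leq N_i\} \]
with standard \emph{rank} $\rho$ and \emph{sides} $N_i$. We write $P(t)$ for the progression with sides $\lfloor tN_i\rfloor$. We call $P$ \emph{proper} if the sums defining $P(t)$ are distinct for every standard $t$, and \emph{long} if all its sides are infinite. The \emph{long part} of $P$ is obtained by deleting the generators with bounded sides.

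\begin{lemma}\label{freiman}
Every structured set lies in a large proper progression.
\end{lemma}

\begin{proof}
By Freiman's theorem \cite[Chapter 5]{TV}, the set lies in a progression $P$ with $\prod(2N_i+1)=O(n)$. Choose one of least rank. If the sums defining some $P(t)$ were not distinct, then \cite[Theorem 3.40]{TV} would place $P(t)$ in such a progression of smaller rank.
\end{proof}

We write $\spn Y$ for the span of $Y$ over the \emph{standard} rationals. If $P$ is proper, every element of $\spn P$ has unique \emph{coordinates} $m_i=O(N_i)$ with standard denominators, and these are $\Q$-linear. By saturation, an internal subset of $\spn P$ lies in $q^{-1}P(t)$ for some standard $q$ and $t$. It therefore has size $O(|P|)$, and the coordinates are internal functions on it.

\begin{lemma}\label{span}
The following statements hold.
\begin{enumerate}
\item[(i)] If $P$ is long, $Y\neq\emptyset$ and $|Y+P|=O(|Y|)$, then $P\subseteq\spn{Y-Y}$. In particular, a dense subset of a translate of $P$ has the same span as that translate.
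\item[(ii)] If $P$ is proper and $mz\in\spn P$ for all integers $1\leq m\leq M$, then the $i$th coordinate of $z$ is $O(N_i/M)$.
\item[(iii)] If $Y\subseteq\sQ$ is large, $\theta\in\sQ$ and $Y\approx\theta Y$, then $\theta$ is a standard rational.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose a standard integer $L$ with $|Y+P|<L|Y|$. If $y\in P(1/L)$, then two of the sets $Y+jy$ with $1\leq j\leq L$ meet, so $y\in\spn{Y-Y}$. As $P$ is long, $P(1/L)$ spans $P$. For (ii), induction on $m$ shows that the coordinates of $Mz$ are $M$ times those of $z$.

Part (iii) is a variant of the fact that transcendental dilates expand \cite{KL}. Let $P\supseteq Y$ be large and proper, and let $x$ be a generator with the longest side $N$. For each standard $j\geq0$ we have $P\approx\theta^jP$, so (i) gives $m\theta^jx\in\spn P$ for all $|m|\leq N$. By (ii), the coordinates of $\theta^jx$ are standard rationals. Hence $x,\theta x,\dots,\theta^\rho x$ are linearly dependent over $\Q$. So $\theta$ is a root of a non-zero standard polynomial, all of whose roots in $\sQ$ are standard.
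\end{proof}

We also need the Szemer\'edi--Trotter theorem \cite{ST}, which holds in any dimension by generic projection, and a lemma of Vinogradov (see \cite[Lemma 3.2]{GT}). We write $\|\cdot\|$ for the distance to the nearest integer and $e(t)=e^{2\pi it}$.

\begin{lemma}\label{st}
For $t\geq2$, any $L$ lines in a real projective space have $O(L^2/t^3+L/t)$ points that lie on at least $t$ of them. The same holds with points and lines interchanged.
\end{lemma}

\begin{lemma}\label{vin}
Let $M$ be infinite and $\eta>0$ infinitesimal. If $\|\alpha m+\beta\|\leq\eta$ for a dense set of integers $m\in[-M,M]$, then $\|q\alpha\|=O(\eta/M)$ for some standard integer $q\geq1$.
\end{lemma}

\section{The structure theorem}

We prove Theorem \ref{str} in the ultrapower, which is the form in which we use it. The statement for sequences follows from \L o\'s's theorem. We start with two incidence estimates.

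\begin{lemma}\label{inc}
Let $K\geq1$ and $i\geq0$ be standard, and consider a sequence of at most $n$ points in a real projective space. To each independent $i$-tuple $p$ of terms, attach at most $Kn$ flats of dimension $i$, each containing $p$ and containing at most $K$ terms. Then there are $O(n)$ points $z$ such that, for at least $n^i/K$ tuples $p$, the point $z$ lies in a flat attached to $p$ but not in the span of $p$.
\end{lemma}

\begin{proof}
The case $i=0$ is trivial. For $i\geq1$, call a term $a$ good for $z$ if at least $n^{i-1}/(2K)$ of the tuples counted for $z$ begin with $a$. Each $z$ has at least $n/(2K)$ good terms. Projecting from $a$ and using induction, we see that the points $z$ for which $a$ is good lie on $O(n)$ lines through $a$. Each of these lines lies in an attached flat and so contains at most $K$ terms. Thus we have $O(n^2)$ lines, and each $z$ lies on $\gg n$ of them. Lemma \ref{st} completes the proof.
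\end{proof}

Let $k\geq1$. A large subset $B$ of a $k$-flat is \emph{spread} if each proper subflat contains $o(n)$ points of $B$. Working in the $(k+1)$-dimensional linear span of $B$, we put $h_p(z)=\det(p,z)$ for $p\in B^k$. We call $p$ \emph{$K$-tame} if it is independent and its span contains at most $K$ points of $B$. The first part of the next lemma is a qualitative relative of a theorem of Elekes and T\'oth \cite{ET}.

\begin{lemma}\label{spread}
Let $B$ be spread and let $K$ be standard.
\begin{enumerate}
\item[(i)] Almost every $p\in B^k$ is $O(1)$-tame.
\item[(ii)] A non-zero vector lies in the span of $O(n^{k-1})$ tuples that are $K$-tame. If $Y$ is large, then for almost every $p$ the map $h_p$ sends all large subsets of $Y$ to large sets.
\item[(iii)] Given sets $E_p$ of size at most $Kn$, only $O(n)$ vectors $z$ satisfy $h_p(z)\in E_p$ for at least $n^k/K$ tuples $p$.
\item[(iv)] If $|E|=O(n)$, only $O(1)$ numbers $\lambda$ satisfy $\lambda\det(x)\in E$ for at least $n^{k+1}/K$ tuples $x\in B^{k+1}$.
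\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we show by induction on $j\leq k$ that almost every $j$-tuple is independent and spans a flat with $O(1)$ points of $B$. This is clear for $j=1$. For $j\geq2$, project from the span of a $(j-2)$-tuple, and call the number of preimages of an image point its multiplicity. For almost every choice of the tuple, almost all pairs in $B$ have distinct images of bounded multiplicity, and every line contains $o(n)$ image points. Let $s,t$ be standard. By Lemma \ref{st}, the lines with more than $s$ image points carry $O(n^2/s)$ pairs of image points. There are $O(n/t)$ points of multiplicity greater than $t$, and the remaining lines through them carry $O(sn^2/t)$ pairs. All other pairs give flats with at most $st+O(1)$ points. Taking $s$ and then $t$ large proves (i).

If $z\neq0$ lies in the span of a $K$-tame tuple $p$, then $z$ and some $k-1$ entries of $p$ span the same space, which leaves at most $K$ choices for the other entry. This is the first claim of (ii). So the mean number of solutions of $h_p(y)=h_p(y')$ in $Y$, over $K$-tame $p$, is $O(n)$ once $K$ is large. By (i) and Markov's inequality there are $O(n)$ solutions for almost every $p$, and Cauchy--Schwarz gives the second claim.

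For (iii), we discard at most $n^k/(2K)$ tuples so that the others are $O(1)$-tame. We regard the vectors $z$ as affine points and the elements of $B$ as points at infinity, and apply Lemma \ref{inc} to the hyperplanes $\{h_p=t\}$ with $t\in E_p$. In (iv), each $\lambda\neq0$ gives $\gg n$ vectors $\lambda b$, with $b\in B$, to which (iii) applies. Different values of $\lambda$ give different vectors.
\end{proof}

For the rest of this section, $A$ satisfies the hypotheses of Theorem \ref{str} and $D=D(A)$. Let $k\geq1$ be the least dimension of a flat containing a large subset of $A$, and let $W$ be the direction space of one such flat. The large intersections of $A$ with translates of $W$ will be called \emph{fibres}. They are spread, by the choice of $k$.

\begin{lemma}\label{fibres}
The set $A$ lies in $O(1)$ translates of $W$, and every fibre is structured.
\end{lemma}

\begin{proof}
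Suppose first that $k<d$, and let $B$ be a fibre. If $\lambda$ is the determinant of $d-k$ points of $A$ in the quotient by the linear span of $B$, then $\lambda\det(x)\in D$ for all $x\in B^{k+1}$. By Lemma \ref{spread}(iv) there are $O(1)$ such $\lambda$. Cramer's rule shows that $A$ has $O(1)$ images in the quotient, which is the first claim. The fibres contain $n-o(n)$ points, so there are at least two. Let $B'\neq B$ be any other fibre. Taking $p\in B^k$, two points $x,x'\in B'$ and $d-k-1$ suitable fixed points, we see that $h_p(x-x')$ lies in a fixed dilate of $D$. Lemma \ref{spread}(iii) gives $|B'-B'|=O(n)$. As $B$ was arbitrary, every fibre is structured.

Now let $k=d$, so that $A$ is spread. We first find $\gg n^3$ additive quadruples in $A$. For every $p\in A^d$, the function $|h_p|$ takes at most $(1/3+o(1))n$ values on $A$. Hence $h_p(x\pm y)=0$ for at least $n/2$ choices of distinct $x,y\in A$ and a sign. Fix $K$ such that half of all $p$ are $K$-tame. By Lemma \ref{spread}(ii), there are $\gg n^2$ choices for which $x\pm y$ lies in the span of $\gg n^{d-1}$ tuples that are $K$-tame. From each such tuple we can delete an entry so that $x\pm y$ leaves the span, and each resulting $(d-1)$-tuple arises $O(1)$ times. Attach to each $(d-1)$-tuple the spans of its $K$-tame extensions. Lemma \ref{inc} shows that these vectors $x\pm y$ represent only $O(n)$ projective points.

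If $\gg n^2$ of the choices have a plus sign, then $\gg n^2$ pairs have $O(n)$ midpoints, and Cauchy--Schwarz gives the quadruples. Otherwise, $\gg n^2$ pairs determine $O(n)$ directions, and by Lemma \ref{spread}(i) we may assume that the line through each pair has $O(1)$ points of $A$. By Cauchy--Schwarz, for $\gg n^3$ triples $(x,y,x')$ we can choose $y'\in A$ and $\lambda\neq0$ with
\begin{equation}\label{par}
y'-x'=\lambda(y-x).
\end{equation}
The tuples $p\in A^d$ that begin with such a triple form a dense set. Replacing $y$ by $y'$ shows that $\lambda h_p(A)\subseteq D$, where $\lambda=\lambda(p)$.

Call a number popular if it is the determinant of at least $\eta n^d$ tuples in $A^{d+1}$. The other numbers account for $O(\eta n^{d+1})$ tuples. So, for a small standard $\eta>0$, a dense set of our tuples $p$ have $h_p(a)$ popular for at least $n/2$ points $a\in A$. By Lemma \ref{spread}(ii), we may also assume that $h_p(A)$ contains $\gg n$ popular numbers. Then $\lambda(p)\det(x)\in D$ for $\gg n^{d+1}$ tuples $x$, and so $\lambda(p)$ takes $O(1)$ values by Lemma \ref{spread}(iv). Thus \eqref{par} has $\gg n^3$ solutions for a single $\lambda$, and Cauchy--Schwarz again gives the quadruples.

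It follows that $A$ has a structured subset $B$. The tuples in $B^d$ fall into $O(n^{d-1})$ translation classes. So for a dense set of $p\in B^d$, the set $T_p\subseteq B-B$ of translations that keep $p$ inside $B$ is large. For almost all of these $p$, the set $h_p(T_p)$ is large too. Since $h_p(A)-h_p(T_p)\subseteq D$, Ruzsa's triangle inequality gives $|h_p(A-A)|=O(n)$. Lemma \ref{spread}(iii) now gives $|A-A|=O(n)$.
\end{proof}

Let $A_e$, for $e\in X$, be the fibres, where for now $X$ is just an index set. Apply Lemma \ref{freiman} to a translate of $A_e$ in $W$, and let $P_e\subseteq W$ be the long part of the resulting progression. After discarding $o(n)$ points, $A_e$ is a union of $O(1)$ large \emph{pieces}, each lying in a translate of $P_e$.

The fibres do not lie in a hyperplane. Put $r=d+1-k$ and choose fibres $A_1,\dots,A_r$ whose images form a basis modulo $W$. Let $(\kappa_{e1},\dots,\kappa_{er})$ be the image of $A_e$ in this basis, so that $\sum_i\kappa_{ei}=1$. With a suitable normalisation of the determinant on $W$, row operations show that for all $z_i\in A_i$,
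\begin{equation}\label{pin}
\det(v,y)\in D\quad\text{whenever}\quad v\in(A_1-z_1)^{k-1},\ \ y\in A_e-\sum_i\kappa_{ei}z_i .
\end{equation}

\begin{lemma}\label{lattice}
Suppose that $k\geq2$. Then $P=P_1$ has rank $k$, and $\spn{P_e}=\tau_e\spn P$ for some $\tau_e\in\sQ$. Moreover, for almost all $z_1\in A_1$ and all $z_2\in A_2,\dots,z_r\in A_r$, we have $A_e-\sum_i\kappa_{ei}z_i\subseteq\spn{P_e}$.
\end{lemma}

\begin{proof}
Write $\ell_v=\det(v,\cdot)$. By Lemma \ref{spread}(ii), almost every $z_1$ has the following property: for almost all $v\in(A_1-z_1)^{k-1}$, the map $\ell_v$ sends each translate in $W$ of each piece to a large set. Fix such a $z_1$ and any $z_2,\dots,z_r$. Let $B$ be the piece containing $z_1$, translated by $-z_1$, so that $B\subseteq P(2)$ and $\spn B=\spn P$. Let $Y$ be a piece of $A_e$, translated by $-\sum_i\kappa_{ei}z_i$.

By \eqref{pin}, almost all the sets $\ell_v(Y)$ with $v\in B^{k-1}$ are large subsets of $D$. By Cauchy--Schwarz, one of these large sets contains $\det(v,y)$ for a dense set of $(v,y)\in B^{k-1}\times Y$. It is structured, so it lies in a large proper progression $E$, with sides $C_1\geq C_2\geq\cdots$, say. Applying Lemma \ref{span}(i) in each variable in turn, we obtain
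\begin{equation}\label{hull}
\det(\spn P,\dots,\spn P,\spn Y)\subseteq\spn E .
\end{equation}

First take $Y=B$. Let $\rho$ be the rank of $P$ and $\gamma\geq1$ the number of infinite sides of $E$. The coordinates of $\det(w_1,\dots,w_k)$ in $\spn E$ are multilinear in the coordinates of the $w_j\in\spn P$. Evaluating at the extreme multiples of the generators of $P$, we see that the $l$th coordinate is $O(t_1\cdots t_kC_l)$ when $w_j\in P(t_j)$, and that it vanishes if $C_l$ is bounded. The implied constant and the denominators do not depend on the standard numbers $t_j>0$. So, for standard $t\geq1$, the set $P(1/t)$ determines $O(t^{-k\gamma}n)$ volumes. It is $k$-dimensional and has size $\gg t^{-\rho}n$. By \eqref{dt}, letting $t\to\infty$ gives
\begin{equation}\label{r1}
k\gamma\leq\rho .
\end{equation}

Next fix $v\in B^{k-1}$ with $\ell_v(P)$ large, so that $P$ contains $O(1)$ points of $\ker\ell_v$. Any $z\in\spn P\cap\ker\ell_v$ equals $\sum\lambda_iv_i$ with $\lambda_i\in\sQ$. Replacing $v_i$ by $z$ in \eqref{hull} gives $\lambda_i\ell_v(P)\subseteq\spn E$, so $\lambda_i$ is standard by Lemma \ref{span}(iii). Hence the coordinate vectors of these $z$ lie in a subspace of dimension $k-1$. Its intersection with the coordinate box of $P(2t)$ is covered by $O(t^{k-1})$ translates of its intersection with the box of $P(1/2)$. So $P(2t)$ contains $O(t^{k-1})$ points of $\ker \ell_v$. As $|\ell_v(P(t))|=O(t^\gamma n)$, we get $\rho\leq\gamma+k-1$. Together with \eqref{r1}, this forces $\gamma=1$ and $\rho=k$.

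The generators of $P$ therefore form a basis of $W$. Let $N_1,\dots,N_k$ be the sides of $P$, put $M_i=\prod_{j\neq i}N_j$, and return to a general $Y$ and its progression $E$. For $y\in Y$, let $y_i$ be the determinant of $y$ with all the generators except the $i$th. Up to signs and a common factor, the $y_i$ are the coordinates of $y$ in this basis. Every integer $1\leq m\leq M_i$ is a bounded sum of products $\prod_{j\neq i}m_j$ with $|m_j|\leq N_j$, so $my_i\in\spn E$ by \eqref{hull}. By Lemma \ref{span}(ii), the $l$th coordinate of $y_i$ is $O(C_l/M_i)$. Thus $y_i$ takes
\[ O\Big(\prod_l\max(1,C_l/M_i)\Big) \]
values. If $E$ had two infinite sides, this would be $o(N_i)$, since $M_i$ is infinite and $\prod C_l\asymp M_iN_i$. That would give $|Y|=o(n)$. So $E$ has one infinite side, and each $y_i$ is $O(N_i)$ times its generator, the coefficient having a standard denominator. Hence $Y\subseteq\tau\spn P$ for some $\tau$.

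By Lemma \ref{span}(i) we have $P_e\subseteq\tau\spn P$. As $P_e$ is large, the same lemma gives $\spn{P_e}=\tau\spn P$. So $Y\subseteq\spn{P_e}$ for every piece, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{str}]
We first choose non-zero $\tau_e\in\sQ$ such that all the numbers $\kappa'_{ei}=\kappa_{ei}\tau_i/\tau_e$ are standard.

If $k\geq2$, take $\tau_e$ from Lemma \ref{lattice}. Varying $z_i$ in that lemma shows that $\kappa_{ei}P_i\subseteq\spn{P_e}$. So $\kappa'_{ei}P\subseteq\spn P$, and $\kappa'_{ei}$ is standard. Fix $z_1,\dots,z_r$ for which the conclusion of the lemma holds.

If $k=1$, fix any $z_i\in A_i$, and compare fibres by translating them into $W=\sQ$. Call $e$ and $f$ \emph{similar} if $A_e\approx\theta A_f$ for some $\theta$. For each similarity class, choose a set $Y$ and numbers $\tau_e$ with $A_e\approx\tau_eY$. If $\kappa_{ei}\neq0$, then varying $z_i$ in \eqref{pin} gives $A_e\approx\kappa_{ei}A_i$. So $e$ and $i$ are similar, and $\kappa'_{ei}$ is standard by Lemma \ref{span}(iii).

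In both cases put $\kappa'_e=(\kappa'_{ei})_i$ and $Y_e=\tau_e^{-1}(A_e-\sum_i\kappa_{ei}z_i)$. Using the vectors $z_i/\tau_i$ as a basis for a complement of $W$, we have
\[ A_e=\tau_e\big(\{\kappa'_e\}\times Y_e\big)\quad\text{and}\quad\sum_i\kappa'_{ei}/\tau_i=1/\tau_e . \]
If $k\geq2$, then $Y_e\subseteq\spn P$, and we let $\phi$ be the coordinate map of $P$. If $k=1$, the union of the $Y_e$ over a similarity class is structured, so it lies in a large proper progression $P$. We then let $\phi$ be the $\Q$-linear map on $\spn P$ given by
\[ \sum_i m_ix_i\mapsto\sum_im_i\prod_{j<i}(2N_j+1). \]
It depends on the class, and it sends $P$ injectively to integers of size $O(n)$.

For $T=(e_0,\dots,e_d)\in X^{d+1}$, put $\tau_T=\prod_i\tau_{e_i}$, and let $D_T$ be the set of determinants whose $i$th row lies in $\{\kappa'_{e_i}\}\times Y_{e_i}$. Up to a common factor, $D$ contains every $\tau_TD_T$. We ignore those $T$ with $D_T=\{0\}$. When $k=1$, we have $D_T=\sum_ic_iY_{e_i}$, where $(c_i)$ is the standard linear relation among the $\kappa'_{e_i}$, unique up to scaling. The vectors $\kappa'_e$ of different classes span independent spaces, so this relation is supported in one class, which we call the class of $T$.

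Put $T$ and $T'$ in the same group if $\tau_T/\tau_{T'}$ is standard and, when $k=1$, they have the same class. Each $D_T$ lies in a structured set. This is a standard dilate of an interval when $k\geq2$, and a set $q^{-1}P(t)$ when $k=1$. By Lemma \ref{span}(iii), sets $\tau_TD_T$ from different groups therefore meet in $o(n)$ points.

A finite system of standard polynomial equations with a solution in $\sQ\setminus\{0\}$ has one in $\Q\setminus\{0\}$. So there are non-zero standard rationals $t_e$ such that $\sum_i\kappa'_{ei}/t_i=1/t_e$, and such that $t_T/t_{T'}=\tau_T/\tau_{T'}$ whenever the latter is standard. Define
\[ A'=\bigcup_{e}t_e\big(\{\kappa'_e\}\times\phi(Y_e)\big). \]
The determinants of $A'$ coming from one group form an image of the union of the sets $\tau_TD_T$ in that group. Hence $|D(A')|\leq|D|+o(n)$. The vectors $t_e\kappa'_e$ are standard and distinct, and they affinely span the hyperplane $\sum_iu_i/t_i=1$ in $\Q^r$. Taking affine coordinates on this hyperplane and clearing denominators puts $A'$ in the required form.
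\end{proof}

\section{A continuous inequality}

All objects in this section are standard. Let $X\subseteq\Z^{d-1}$ be finite and $(d-1)$-dimensional, and write $\hat e=(1,e)\in\Z^d$ for $e\in X$. For $T=(e_0,\dots,e_d)\in X^{d+1}$, define integers $c_i=c_i(T)$ by
\[ \det\big((\hat e_0,x_0),\dots,(\hat e_d,x_d)\big)=\sum_ic_ix_i . \]
Then $\sum c_i\hat e_i=0$. Conversely, a minimal dependent family of vectors $\hat e$, which may be one vector repeated twice, extends to a spanning tuple $T$, and its linear relation is proportional to $c(T)$. In what follows, $T$ is any tuple with $c(T)\neq0$, and $i$ runs only over the indices with $c_i\neq0$.

Our first lemma is the source of the sharp constant. For constant functions and the edge vectors of a bipartite graph, it is essentially the weighted Erd\H{o}s--Gallai theorem of Bondy and Fan \cite{BF} for that graph.

\begin{lemma}\label{cells}
Let $\Lambda>0$, and let $F_e:\Z\to[0,\infty)$ be periodic for each $e\in X$. Suppose that
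\[ \sum_i|c_i|F_{e_i}(y_i)\leq\Lambda\Big|\sum_ic_iy_i\Big| \]
for every $T$, whenever all $F_{e_i}(y_i)>0$ and the right side is non-zero. Then the mean values of the $F_e$ sum to at most $d\Lambda/2$. If the $F_e$ are positive constants and equality holds, then $|X|=d$.
\end{lemma}

\begin{proof}
We may assume that the $\hat e$ with $F_e\neq0$ span $\R^d$, since otherwise the same argument in their span gives a better bound. The hyperplanes $\{h\in\R^d \mid h\cdot\hat e=y\}$ with $F_e(y)>0$ form a periodic arrangement with bounded cells. Let $C$ be a cell. Each facet $f$ of $C$ gives an inequality $\epsilon_f(h\cdot\hat e_f-y_f)\geq0$ with $\epsilon_f=\pm1$, and we put $F_f=F_{e_f}(y_f)$. We claim that some $h$ satisfies
\begin{equation}\label{inner}
\epsilon_f(h\cdot\hat e_f-y_f)\geq F_f/\Lambda\quad\text{for all facets $f$ of $C$}.
\end{equation}
If not, Farkas' lemma gives $\mu_f\geq0$ with $\sum\mu_f\epsilon_f\hat e_f=0$ and $z+\sum\mu_fF_f/\Lambda>0$, where $z=\sum\mu_f\epsilon_fy_f$. Passing to an extreme ray, we may assume that $\mu$ is supported on a minimal dependent family. Evaluating the facet inequalities at an interior point of $C$ shows that $z<0$. So $\sum\mu_fF_f>\Lambda|z|>0$, contrary to the hypothesis.

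Dividing $C$ into cones with apex $h$, we obtain
\begin{equation}\label{cone}
\vol(C)\geq\frac1{d\Lambda}\sum_f\frac{F_f}{|\hat e_f|}\operatorname{area}(f).
\end{equation}
Let $q$ be a common period, and sum \eqref{cone} over the cells modulo $q\Z^d$. The hyperplanes $h\cdot\hat e\in y+q\Z$ have area $|\hat e|/q$ per unit volume, and they are counted once from each side. This proves the inequality.

Suppose now that the $F_e$ are positive constants and that equality holds. Then every solution of \eqref{inner} satisfies it with equality. The cell $\{0\leq h\cdot\hat e\leq1\text{ for all }e\}$ is symmetric about $h=(1/2,0,\dots,0)$, so by convexity this point is a solution for that cell. Every vertex $e$ of the convex hull of $X$ gives a facet of the cell, and so has $F_e=\Lambda/2$. There are at least $d$ vertices, while $\sum_eF_e=d\Lambda/2$. Hence $|X|=d$.
\end{proof}

Let $G=\R\times\Zh$, with the product of Lebesgue measure and Haar probability measure.

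\begin{Proposition}\label{cont}
Let $\delta$ and $a_e$, for $e\in X$, be compactly supported Borel functions from $G$ to $[0,1]$. Suppose that for every $T$ and almost every $(x_i)$ with all $a_{e_i}(x_i)>0$, we have
\begin{equation}\label{hyp}
\delta\Big(\sum_ic_ix_i\Big)\geq\max_ia_{e_i}(x_i).
\end{equation}
Then $\sum_e\int a_e\leq\frac d2\int\delta$. If equality holds and every $\int a_e$ is positive, then $|X|=d$.
\end{Proposition}

\begin{proof}
Let $q$ be the product of the primes that divide some non-zero $c_i(T)$, and let $H=\prod_{p\mid q}\Z_p$. Multiplication by $c_i$ preserves measure on $\prod_{p\nmid q}\Z_p$. We may therefore integrate out this factor without losing \eqref{hyp}, and work on $\R\times H$. Choose $\beta\in(0,1)$ uniformly at random, and put $S_e=\{a_e>\beta\}$ and $S=\{\delta>\beta\}$. The expected measures of these sets are $\int a_e$ and $\int\delta$, and
\begin{equation}\label{incl}
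\sum_ic_ix_i\in S\quad\text{for almost every }(x_i)\in\prod_iS_{e_i}.
\end{equation}

For each $p\mid q$ in turn, choose $\theta_p\in(1/p,1)$ uniformly and independently. In all our sets, replace every slice $U\subseteq\Z_p$ in the $p$-adic direction by
\[ U^*=\{\xi\in\Z_p \mid \theta_p|\xi|_p<\vol(U)\}. \]
If $\xi$ is Haar distributed, then $\theta_p|\xi|_p$ is uniform on $(0,1)$, so expected measures are unchanged. Property \eqref{incl} is also preserved. Indeed, for almost all slices $U_i$ of the $S_{e_i}$ with positive measure, the corresponding slice $U$ of $S$ has $\vol(U)\geq\max_i|c_i|_p\vol(U_i)$. The ultrametric inequality then gives $\sum c_iU_i^*\subseteq U^*$. Finally, replace each real slice by the centred open interval of the same length. This preserves \eqref{incl}, by the one-dimensional Brunn--Minkowski inequality.

Let $F_e(\xi)$ and $F(\xi)$ be the lengths of the resulting intervals above $\xi\in H$. Each operation respects inclusions between slices, so these bounded functions do not decrease when $\xi$ is multiplied by an element of $H$. In particular, they are constant near each non-zero integer. We redefine $F_e(0)$ as $\lim_jF_e(q^j)$. Then \eqref{incl} gives
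\begin{equation}\label{prof}
\sum_i|c_i|F_{e_i}(y_i)\leq F\Big(\sum_ic_iy_i\Big)
\end{equation}
for all integers $y_i$ with $F_{e_i}(y_i)>0$ and $\sum c_iy_i\neq0$. Put $\Lambda=\max_{z\geq1}F(z)/z$, the maximum being over integers. Apply Lemma \ref{cells} to the periodic functions $F_e(\gcd(y,q^j))\leq F_e(y)$ and let $j\to\infty$. Since $F\geq F(z)$ on $zH$, and $\vol(zH)\geq1/z$, we get
\begin{equation}\label{chain}
\sum_e\int_HF_e\leq\frac{d\Lambda}2\leq\frac d2\int_HF .
\end{equation}
Taking expectations proves the inequality.

In the case of equality, \eqref{chain} is almost surely an equality. Choose such an outcome with $\beta$ so small that every $\int_H F_e$ is positive, and let $z$ attain $\Lambda$. Then $\vol(zH)=1/z$, and on the non-zero integers $F$ equals $\Lambda z$ at multiples of $z$ and vanishes elsewhere.

Let $g$ be the greatest common divisor of the $d\times d$ minors of the vectors $\hat e$. It is the index of the lattice generated by $X-X$, so the minors containing any given $\hat e$ also have greatest common divisor $g$. Apply \eqref{prof} to the tuples in which $e$ is repeated, with the integers $y$ and $0$. This shows that $z\mid gy$ whenever $F_e(y)>0$. Hence $\int_HF_e\leq F_e(0)g/z$, and so $\sum_eF_e(0)\geq d\Lambda z/(2g)$.

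On the other hand, \eqref{prof} with highly divisible $y_i$ gives $\sum|c_i|F_{e_i}(0)\leq\Lambda z$. Every $c_i$ is a multiple of $g$, so the constants $F_e(0)$ satisfy the hypothesis of Lemma \ref{cells} with $\Lambda z/g$ in place of $\Lambda$. They attain equality there, and so $|X|=d$.
\end{proof}

\section{Proof of Theorem \ref{stab}}

We use induction on $d\geq3$, so that Theorem \ref{main} is available in all lower dimensions. If Theorem \ref{stab} fails, there is an internal $d$-dimensional set $A\subseteq\sQ^d$ of infinite size $n$ which does not lie on $d$ parallel lines, and which satisfies
\begin{equation}\label{few}
V(A)\leq(1/d+o(1))n .
\end{equation}
No hyperplane contains $n-o(n)$ points of $A$, since otherwise $V(A)\geq n/(d-1)-o(n)$. So we may take $k$, $X$, $N_1,\dots,N_k$ and $A'$ from Theorem \ref{str}. We put $N=N_1\cdots N_k$ and $D'=D(A')$.

An integer $y=O(M)$ has an \emph{image at scale $M$} in $G$, given by the standard part of $y/M$ and the residues of $y$ modulo the standard integers. Using the scales $N_1,\dots,N_k$, we map $A'$ to $X\times G^k$. Using the scale $N$, we map $D'$ to $G$. These maps commute with taking determinants. Give each point the mass $1/N$. All the lattice points together would give Haar measure, so the measures arising from $A'$ and $D'$ have compactly supported densities $a$ and $\delta$ with values in $[0,1]$. Each $e\in X$ carries positive mass, and \eqref{few} gives
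\begin{equation}\label{mass}
\int a\geq\frac d2\int\delta .
\end{equation}

Let $U_j(x)$ be the set of points whose real coordinates are within $2^{-j}$ of those of $x$, whose profinite coordinates agree with those of $x$ modulo $j!$, and whose $X$-coordinate, if any, is that of $x$. We call $x$ a \emph{Lebesgue point} of $f$ if the mean of $|f-f(x)|$ over $U_j(x)$ tends to zero, and the same is true with $C2^{-j}$ in place of $2^{-j}$ for each fixed $C\geq 1$. The usual Vitali covering argument applies to these sets, so almost every point is a Lebesgue point.

\begin{lemma}\label{transfer}
Let $x_0,\dots,x_d$ be Lebesgue points of $a$ at which $a>0$, and suppose that $z=\det(x_0,\dots,x_d)$ is a Lebesgue point of $\delta$. Suppose that the cofactor of the last coordinate of $x_0$ is $(c_\infty,c)\in\R\times\Zh$, where $c_\infty\neq0$ and $c$ is a non-zero integer. Then $\delta(z)\geq a(x_0)$.
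\end{lemma}

\begin{proof}
Fix a large standard $j$ and put $Q=j!$. We write $o_j(1)$ for quantities that tend to zero as $j\to\infty$. For $1\leq i\leq d$, choose $y_i$ uniformly from the points of $A'$ in the box and residue class corresponding to $U_j(x_i)$. Let $b$ be a lattice point with image $x_0$, and put $y_0=b+Q(u-u')$, where $u$ and $u'$ are uniform among the lattice points of $\prod_{l\leq k}[0,2^{-j}N_l/Q]$. All choices are independent. Then
\begin{equation}\label{low}
\mathbb P\big(\det(y_0,\dots,y_d)\in D'\big)\geq\mathbb P(y_0\in A')=a(x_0)+o_j(1).
\end{equation}

Given $y_1,\dots,y_d$, the determinant equals $Qh(u-u')$ plus a constant, where $h$ is a linear form with integer coefficients $h_1,\dots,h_k$. Put $r=d+1-k$. As $c\neq0$, we may assume that the $X$-coordinates of $y_1,\dots,y_r$ are affinely independent. Row operations then give $h=\kappa\det(w_1,\dots,w_{k-1},\cdot)$. Here $\kappa$ is a fixed non-zero rational, and $w_l$ is a fixed integer combination of the last $k$ coordinates of $y_1,\dots,y_r,y_{r+l}$, in which $y_{r+l}$ occurs. So $w=(w_l)$ lies in a product of boxes with sides $O(N_1),\dots,O(N_k)$, and takes each value with probability $O(N^{1-k})$. In this paragraph and the next two, constants may depend on $j$.

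Lemma \ref{spread}(ii) and its proof, applied to a box, show that $\mathbb P(h(u)=h(u')\mid w)=O(1/N)$ for almost all $w$. We condition on an event of probability at least $1-1/j$ on which this holds uniformly, and let $\mu$ be the resulting law of the determinant. Its Fourier transform on $\R/\Z$ satisfies
\[ |\hat\mu(\theta)|\leq\mathbb E_w\big|\mathbb E_u\,e(\theta Qh(u))\big|^2,\qquad\text{and so}\qquad\int|\hat\mu|=O(1/N). \]
If $\hat\mu(\theta)$ is not infinitesimal, then $\|\theta Qh_k\|=O(1/N_k)$ for a dense set of $w$. Now $h_k$ is $\kappa$ times the determinant of the first $k-1$ coordinates of $w_1,\dots,w_{k-1}$. We fix suitable off-diagonal entries and apply Lemma \ref{vin} to the diagonal entries one at a time, passing at each step to a dense set on which the constants are uniform. This gives $\|q\theta\|=O(1/N)$ for some standard $q\geq1$.

Given a standard $\eta>0$, saturation provides a standard $C$ and a standard multiple $q$ of $Q$ such that $\|q\theta\|\leq C/N$ whenever $|\hat\mu(\theta)|\geq\eta$. Let $\nu$ be uniform on $\{qm \mid 0\leq m\leq\sigma N\}$, where $\sigma>0$ is standard, $C\sigma\leq\eta$ and $q\sigma\leq2^{-j}$. Then $|\hat\mu||1-\hat\nu|^2=O(\eta)$ everywhere. By Parseval's identity, $\|\mu-\mu*\nu\|_2^2=O(\eta/N)$. Since $|D'|=O(N)$, we can choose $\eta$ so that $|\mu(D')-\mu*\nu(D')|\leq1/j$. By \eqref{low} and the definition of $\delta$,
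\begin{equation}\label{smooth}
a(x_0)\leq\mathbb E\,\delta(\zeta+\zeta')+o_j(1),
\end{equation}
where $\zeta\in G$ is the image of the determinant, and $\zeta'$ is independent and uniform on $[0,q\sigma]\times q\Zh$. The conditioning may now be dropped, at a cost of $O(1/j)$.

From here on, constants are independent of $j$. Given $y_1,\dots,y_d$, the real and profinite parts of $\zeta$ are independent. The real part is within $O(2^{-j})$ of that of $z$, and it has density $O(2^j)$ because $c_\infty\neq0$. The profinite part agrees with that of $z$ modulo $Q$. It is uniform on a coset of $QI$, where $I$ is the ideal of $\Zh$ generated by $h_1,\dots,h_k$.

Since $h_k\equiv c\pmod Q$ and $j$ is large, the $p$-part of $I$ contains $c$ for every $p\leq j$. For $p>j$, it is all of $\Z_p$ unless $w_1,\dots,w_{k-1}$ are dependent modulo $p$, which has Haar probability $O(p^{-2})$. The image of each $y_i$ has bounded density with respect to the uniform measure on $U_j(x_i)$. So, outside an event of probability $O(1/j)$, the index of $I$ is at most $|c|$. In that case the conditional law of $\zeta+\zeta'$ has bounded density with respect to the uniform measure on a neighbourhood of $z$ with radius $O(2^{-j})$ and modulus $j!$. Hence the right side of \eqref{smooth} tends to $\delta(z)$.
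\end{proof}

\begin{lemma}\label{lines}
We have $k=1$ and $|X|=d$.
\end{lemma}

\begin{proof}
If $k=1$, Lemma \ref{transfer} shows that the functions $a_e=a(e,\cdot)$ and $\delta$ satisfy \eqref{hyp}. By \eqref{mass}, equality holds in Proposition \ref{cont}, and so $|X|=d$.

Suppose that $k\geq2$. We restrict $a$ to a finite family of parallel lines. Let $M$ be a large standard real number, and put $\iota(y)=(y/M,y)\in G^{k-1}$ for $y\in\Z^{k-1}$. For $s\in G^{k-1}$, define
\[ a_{e,y}(x)=a(e,s+\iota(y),x)\quad(x\in G),\qquad\Phi(s)=\sum_{e,y}\int a_{e,y}. \]
The mean of $\Phi$ over the fundamental domain $[0,1/M)^{k-1}\times\Zh^{k-1}$ is $M^{k-1}\int a$. If $s_1$ is the first real coordinate of $s$, then the mean of $\Phi(s)e(-Ms_1)$ is $M^{k-1}\hat a(M)$, where $\hat a$ is the Fourier transform of the corresponding marginal of $a$. This is a non-zero entire function, so we may choose $M$ with $\hat a(M)\neq0$. Then $\Phi$ is not almost everywhere constant. We can therefore fix $s$ in the fundamental domain such that
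\begin{equation}\label{excess}
\Phi(s)>M^{k-1}\int a ,
\end{equation}
and such that almost every point on each of our lines is a Lebesgue point of $a$.

Let $X_s\subseteq\Z^{d-1}$ be the set of $(e,y)$ with $\int a_{e,y}>0$. These have $y=O(M)$ and $\int a_{e,y}\leq2$. By \eqref{excess}, some $e$ occurs with $\gg M^{k-1}$ values of $y$, and for large $M$ these values affinely span $\R^{k-1}$. Add to $X_s$ a minimal family of points $(e,0)$, with $e\in X$, that makes it $(d-1)$-dimensional, and assign the zero function to each of them.

We claim that \eqref{hyp} holds for the resulting set, with $\delta(M^{1-k}t,\xi)$ in place of $\delta(t,\xi)$. For points on our lines with last coordinates $x_i$, the determinant is $\sum c_ix_i$ with its real part multiplied by $M^{1-k}$, and so Lemma \ref{transfer} applies. An added point $(e,0)$ with $c_i\neq0$ makes the claim vacuous. Otherwise each added point occurs exactly once in $T$, and the matrix is block triangular. We may then use in its place any Lebesgue point above $e$ at which $a>0$, without changing the determinant. This proves the claim.

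Proposition \ref{cont} now gives $\Phi(s)\leq\frac d2M^{k-1}\int\delta$, which contradicts \eqref{mass} and \eqref{excess}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
By Lemma \ref{lines} and Theorem \ref{str}, all but $o(n)$ points of $A$ lie on $d$ parallel lines, and these span the space. Let $A_1,\dots,A_d$ be the intersections of $A$ with the lines, regarded as sets of numbers, and normalise $D=D(A)$ so that $A_i-A_i\subseteq D$. Since $|A_i|\leq V(A)+1$, it follows from \eqref{few} that $|A_i|=(1/d+o(1))n$. So $A_i-A_i$ contains all but $o(n)$ elements of $D$.

By assumption, some $x\in A$ lies on none of the lines. Let $\kappa_1,\dots,\kappa_d$ be its barycentric coordinates after projecting along them. For $i\neq j$, take $x$, two points of $A_i$, and one point from each line other than the $i$th and $j$th. These simplices show that $\kappa_j(A_i-A_i)\subseteq D$. If $\kappa_j\neq0$, then multiplication by $\kappa_j$ sends all but $o(n)$ elements of $D$ into $D$, and so does multiplication by any standard power $\kappa_j^m$. Hence $\kappa_j^m(y-y')\in D$ for all but $o(n^2)$ pairs $y,y'\in A_i$. By Lemma \ref{spread}(iv) there are only boundedly many such powers, and so $\kappa_j=\pm1$.

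The $\kappa_j$ sum to $1$ and more than one of them is non-zero, so at least three are non-zero. The determinants formed by $x$ and one point from each line make up a translate of $\pm\sum_j\kappa_jA_j$. Therefore
\[ |D|\geq\Big|\sum_j\kappa_jA_j\Big|\geq\frac{3n}{d}-o(n), \]
which contradicts \eqref{few}.
\end{proof}

\end{document}
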